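\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Convergence Rates of the One-Matrix Bootstrap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bootstrap for a Hermitian one-matrix model combines the planar loop equations with positivity of the $n$-th Hankel matrix. The resulting regions have been observed numerically to shrink exponentially fast. We prove this for every convex polynomial potential and, more generally, near every regular solution with any number of cuts. The exact exponent is given by the Green function of the support at the double points of the spectral curve, and it is halved at local maxima of the effective potential. For convex potentials with simple double points, the rescaled regions converge to an explicit convex body. For arbitrary polynomial potentials we prove convergence at a polynomial rate, and we show that near critical solutions it is no faster than polynomial. At the critical point of pure gravity the error has exact order $n^{-6}$.
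\end{abstract}
\maketitle

\section{Introduction}
By Hamburger's theorem, a real sequence consists of the moments of a positive measure on the line exactly if all its Hankel matrices are positive semidefinite. In many problems of physics the moments are unknown, but obey a recursion which leaves only a few of them free. The positivity bootstrap locates the free moments by requiring one finite Hankel matrix to be positive semidefinite. Every order gives rigorous bounds, and the basic question is how fast these bounds improve.

The method was proposed for lattice gauge theory by \citet{AK} and for matrix models by \citet{Lin}, and \citet{HHK} carried it over to quantum mechanics. Its standard test case is the Hermitian one-matrix model. For this model \citet{Lin} found very rapid convergence numerically. \citet{KZ} identified the solutions that survive at all orders as those with real cuts and a positive density, and reported exponential decay of the error for the quartic potential. \citet{BH} made similar observations in quantum mechanics. The argument of \citet{KZ} is qualitative. As far as we know, exponential convergence has not been proved for general one-matrix models, the exponent has not been identified, and it is not known when it fails. These are the questions addressed here.

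Throughout, $V$ is a real polynomial with $V'(x)=\sum_{i=0}^dv_ix^i$, where $d\ge2$ and $v_d\neq0$. The planar loop equations are
\begin{equation}\label{loop}
m_0=1,\qquad \sum_{i=0}^dv_im_{k+i}=\sum_{j=0}^{k-1}m_jm_{k-1-j},\quad k\ge0 .
\end{equation}
If $V\to+\infty$ at $\pm\infty$, they are satisfied by the moments of the equilibrium measure of $V$, which is the limiting eigenvalue distribution of $N\times N$ Hermitian matrices with density proportional to $e^{-N\operatorname{tr}V}$ \citep{Johansson}. We make no such assumption on $V$. Equations \eqref{loop} determine all $m_k$ from $\theta=(m_1,\dots,m_{d-1})\in\R^{d-1}$. Let $L_\theta$ be the linear functional on polynomials with $L_\theta(x^k)=m_k$.

\begin{defn}[Bootstrap Region]
The \emph{$n$-th bootstrap region} is
\[
\B_n:=\{\theta\in\R^{d-1}: L_\theta(p^2)\ge0\text{ for all real polynomials $p$ with }\deg p\le n\},
\]
and $\B_\infty:=\bigcap_n\B_n$. If $\B_\infty\ne\emptyset$, the \emph{error} in a set $U\subset\R^{d-1}$ is
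\[
e_n(U):=\sup\{\dist(\theta,\B_\infty):\theta\in\B_n\cap U\},\qquad e_n:=e_n(\R^{d-1}).
\]
\end{defn}

In terms of $G_\theta(w):=\sum_km_kw^{-k-1}$, the loop equations read $G_\theta^2-V'G_\theta+P_\theta=0$, where $P_\theta$ is the polynomial part of $V'G_\theta$. The map $\theta\mapsto P_\theta$ is an affine bijection onto the real polynomials of degree $d-1$ with leading coefficient $v_d$. Thus
\begin{equation}\label{curve}
y_\theta:=V'-2G_\theta\quad\text{satisfies}\quad y_\theta^2=Q_\theta:=V'^2-4P_\theta ,
\end{equation}
and the series $G_\theta$ converges near infinity. Equation \eqref{curve} defines the \emph{spectral curve}. The next lemma is essentially known, see \citet{KZ} and, for equilibrium measures, \citet{DKM}. A proof is included in Section \ref{sec_rate}.

\begin{lemma}\label{basic}
For $2n\ge d+1$ the set $\B_n$ is compact. Each $\theta\in\B_\infty$ corresponds to a probability measure with density $\rho=\frac1{2\pi}\sqrt{\max(-Q_\theta,0)}$. Its support $E$ is a union of disjoint intervals $[a_i,b_i]$, $1\le i\le\ell$, and on $\C\setminus E$
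\[
y_\theta=M\sqrt R,\qquad R(w):=\prod_{i=1}^\ell(w-a_i)(w-b_i),
\]
where $\sqrt R\sim w^\ell$ at infinity and $M$ is a real polynomial of degree $d-\ell\ge1$.
\end{lemma}

The zeros of $M$ govern the speed of convergence. When $\theta$ leaves $\B_\infty$, a zero $z\notin E$ opens into a small cut, which to first order adds a term $\e f(z)$ to $L_\theta(f)$. Unless this term is a positive point mass, it violates positivity as soon as polynomials of degree $n$ can amplify it to order one. The possible amplification is measured by the Green function $g$ of $\C\setminus E$ with pole at infinity. This use of polynomial growth is classical in the study of complex point masses added to a measure, see \citet{Gonchar}. What has to be added here is the nonlinear dependence on $\theta$, which changes the exponent at some real zeros and dominates when a zero lies on $E$.

Section \ref{sec_convex} states the results for convex potentials, where they are most explicit. Section \ref{sec_general} treats general potentials and critical points. The exponential rates are proved in Section \ref{sec_rate} and the power laws in Section \ref{sec_power}. Section \ref{sec_convex_proof} contains the proofs for convex potentials.

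\section{Convex potentials}\label{sec_convex}
In this section $V$ is convex. We write $\theta_0$ for the moment vector of its equilibrium measure, and $E,\rho,M,R$ for the corresponding objects of Lemma \ref{basic}. The set $E$ is a single interval. Let $\Phi$ map $\C\setminus E$ conformally onto the exterior of the unit disc, with $\Phi'(\infty)>0$, so that $g=\log|\Phi|$.

\begin{thm}[Exponential Convergence]\label{convex_rate}
We have $\B_\infty=\{\theta_0\}$, the polynomial $M$ has no real zeros, and
\[
\lim_{n\to\infty}\frac1n\log\diam\B_n=-\gamma,\qquad \gamma:=2\min_{M(z)=0}\log|\Phi(z)|>0 .
\]
\end{thm}

\begin{example}\label{quartic}
Let $V(x)=x^2/2+\lambda x^4/4$. By the solution of \citet{BIPZ},
\begin{equation}\label{quartic_data}
E=[-2a,2a],\qquad a^2=\frac{\sqrt{1+12\lambda}-1}{6\lambda},\qquad M(w)=1+2\lambda a^2+\lambda w^2 .
\end{equation}
For $\lambda>0$ the relation $\Phi^2+\Phi^{-2}+2=w^2/a^2$ shows that $\kappa=e^{-\gamma}\in(0,1)$ solves
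\[
\kappa+\kappa^{-1}=4+\frac1{\lambda a^2}.
\]
For $\lambda=1$ we get $\kappa=0.1628\ldots$ and $m_2=0.51615\ldots$ On the line $m_1=0$, the orders $n=2,3,4$ give the bounds $m_2\le0.6181$, $m_2\ge0.5$ and $m_2\le0.5188$. Their errors are about $0.102$, $0.0162$ and $0.0026$, with successive ratios close to $\kappa$.
\end{example}

The regions also have a limit shape. Assume that the zeros $z_1,\dots,z_{d-1}$ of $M$ are simple. For $\theta$ near $\theta_0$ put
\[
\e_j(\theta):=\frac1{2\pi i}\oint G_\theta(w)\,dw,
\]
the integral being taken over a fixed small circle around $z_j$. The vector $\e$ lies in the real vector space $\Xi$ of all $\xi\in\C^{d-1}$ with $\xi_i=\bar\xi_j$ whenever $z_i=\bar z_j$. Let $p_k$ be the orthonormal polynomials of $\rho$. Since $\log\rho$ is integrable with respect to the arcsine law of $E$, Szeg\H o's theorem \citep[Theorem 12.1.2]{Szego} gives a limit $\Delta(w):=\lim_kp_k(w)/\Phi(w)^k\ne0$ for $w\notin E$. Define
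\[
\K:=\Big\{\xi\in\Xi:\ \sum_{k\ge1}c_k^2+\sum_{j=1}^{d-1}\xi_j\Big(\sum_{k\ge1}c_k\Phi(z_j)^{-k}\Big)^2\ge0\ \text{ for all real }c\in\ell^2\Big\}.
\]

\begin{thm}[Limit Shape]\label{shape}
Let the zeros of $M$ be simple. Then $\e$ is an analytic chart near $\theta_0$, and $\K$ is a convex body with $0$ in its interior. There are $\delta_n\to0$ such that for large $n$
\[
(1-\delta_n)\K\subset\Big\{\big(\Delta(z_j)^2\Phi(z_j)^{2n+2}\e_j(\theta)\big)_{j}:\theta\in\B_n\Big\}\subset(1+\delta_n)\K .
\]
In particular, $\diam\B_n$ lies between two positive constant multiples of $e^{-\gamma n}$.
\end{thm}

\begin{rem}
Differentiating \eqref{curve} at $\theta_0$ gives $\delta G=\delta P/(M\sqrt R)$. Since $\deg\delta P<\deg M$, partial fractions yield, for large $|w|$,
\begin{equation}\label{linear}
G_\theta(w)-G_{\theta_0}(w)=\sum_j\frac{\e_j\sqrt{R}(z_j)}{(w-z_j)\sqrt R(w)}+O(|\e|^2).
\end{equation}
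Together with Theorem \ref{shape}, this determines the upper and lower bootstrap bounds for each moment up to $o(e^{-\gamma n})$.
\end{rem}

\section{General potentials and critical points}\label{sec_general}
Without convexity, $\B_\infty$ can be empty or a continuum. In the first case $\B_n$ is empty for large $n$ by Lemma \ref{basic}, so we assume $\B_\infty\ne\emptyset$. The speed of convergence now depends on the point $\theta_0\in\B_\infty$, to which $E$, $M$, $g$ and $y=y_{\theta_0}$ refer. On $\R\setminus E$ the function $y$ is the derivative of the effective potential $V(x)-2\int\log|x-t|\rho(t)\,dt$.

\begin{defn}[Regular and Critical Solutions]
We call $\theta_0\in\B_\infty$ \emph{critical} if $M$ has a zero on $E$. We call it \emph{regular} if it is not critical and all real zeros of $M$ are simple. A simple real zero $z\notin E$ is a \emph{well} if $y'(z)>0$ and a \emph{barrier} if $y'(z)<0$. For regular $\theta_0$ we set
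\[
\gamma(\theta_0):=\min_{M(z)=0}\gamma_z,\qquad
\gamma_z:=\begin{cases}g(z),&z\text{ a barrier},\\ 2g(z),&z\text{ a well or non-real}.\end{cases}
\]
\end{defn}

\begin{thm}[Exact Rate]\label{rate}
Let $\theta_0$ be regular and $\eta>0$. For every sufficiently small neighborhood $U$ of $\theta_0$ and all large $n$,
\[
e^{-(\gamma(\theta_0)+\eta)n}\le e_n(U)\le e^{-(\gamma(\theta_0)-\eta)n}.
\]
\end{thm}

\begin{cor}\label{global}
If all points of $\B_\infty$ are regular, then $\lim_n\frac1n\log e_n=-\inf_{\theta\in\B_\infty}\gamma(\theta)<0$.
\end{cor}

\begin{example}\label{metastable}
For $-1/12<\lambda<0$, formula \eqref{quartic_data} defines an isolated regular point of $\B_\infty$ with two barriers $\pm z$. The number $\kappa=e^{-2g(z)}$ solves $\kappa+\kappa^{-1}+4=1/(|\lambda|a^2)$. Near this point, the lower bound for $m_2$ has error $\kappa^{n+o(n)}$, whereas the upper bound has error $\kappa^{n/2+o(n)}$. This is verified in Example \ref{metastable2}.
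\end{example}

The next theorem needs no assumption on the potential. It also shows that exponential convergence fails at every critical point.

\begin{thm}[Power Laws]\label{power}
\strut
\begin{enumerate}
\item For every $V$ with $\B_\infty\neq\emptyset$ there are $\alpha,C>0$ such that $e_n\le Cn^{-\alpha}$ for all large $n$.
\item Let $\theta_0$ be critical, and let $k_0$ be the largest multiplicity of a zero of $Q_{\theta_0}$ on $E$. There is $c>0$ such that $e_n(U)\ge cn^{-2k_0}$ for every neighborhood $U$ of $\theta_0$ and all large $n$.
\end{enumerate}
\end{thm}

In the basic critical case the density vanishes like the power $3/2$ at an endpoint. This is the singularity of pure gravity, which occurs in \eqref{quartic_data} for $\lambda=-1/12$. Here the lower bound is sharp.

\begin{thm}[Pure Gravity]\label{gravity}
Let $\theta_0$ be critical and $E$ a single interval. Assume that the zeros of $M$ on $E$ are simple and that all other zeros are non-real. Then $\theta_0$ is isolated in $\B_\infty$, and for every sufficiently small neighborhood $U$ of $\theta_0$ there are $c,C>0$ with
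\[
cn^{-6}\le e_n(U)\le Cn^{-6}\qquad\text{for all large }n.
\]
\end{thm}

\begin{rem}
At other critical points we do not determine the exact power. At non-critical points where $M$ has a multiple real zero, we prove only the upper bound of Theorem \ref{power}. Models with several matrices are not treated.
\end{rem}

\subsection{Connection to instantons and planar maps}
The zeros of $M$ are the saddle points of the effective potential, and they carry the non-perturbative corrections to the large $N$ limit \citep{David}. The size of these corrections is determined by the value of the effective potential. The error of the bootstrap is determined by the Green function at the same points.

For the quartic potential, the equation for $\kappa$ is the characteristic equation in the two-point function of planar quadrangulations found by \citet{BDG}. This is to be expected, as \citet{BG} showed that these two-point functions are the continued fraction coefficients of the resolvent. For even solutions of the quartic model, the rate $\kappa^n$ can therefore be anticipated by linearizing their recursion. Our proofs do not use this recursion.

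\section{Local coordinates and proof of the exact rate}\label{sec_rate}
From now on, $c$ and $C$ denote positive constants that do not depend on $n$, on $\theta$ or on the test polynomial. We use two facts from potential theory \citep[Theorem 5.5.7]{Ransford}. The first is the Bernstein--Walsh inequality $|p(w)|\le e^{g(w)\deg p}\sup_E|p|$. The second is that the Fekete polynomials $F$ of $E$, whose zeros lie in $E$, satisfy $(|F(w)|/\sup_E|F|)^{1/\deg F}\to e^{g(w)}$ for $w\notin E$.

\begin{proof}[Proof of Lemma \ref{basic}]
Let $2h$ be the even one of the numbers $d$ and $d+1$. On $\B_h$, the Cauchy--Schwarz inequality gives $|m_j|\le m_{2h}^{j/2h}$ for $0<j<2h$. Equation \eqref{loop} with $k=2h-d$ then yields $m_{2h}\le C(1+m_{2h}^{1-1/2h})$. Hence the closed sets $\B_n$, $n\ge h$, are bounded.

For $\theta\in\B_\infty$, Hamburger's theorem provides a measure with moments $m_k$. It has compact support because $|m_k|\le C^k$. So $y_\theta$ continues analytically off the support, and being a square root of $Q_\theta$ it has continuous boundary values. Stieltjes inversion gives the density $\rho(x)=\Im y_\theta(x+i0)/2\pi$. The non-real zeros of $Q_\theta$ have even order, and its real zeros of odd order are the endpoints of $E$. This proves the factorization. If $\ell\ge2$, then $\Im\sqrt R(x+i0)$ has opposite signs on neighboring intervals, so $M$ is not constant. If $\ell=1$, then $\deg M=d-1\ge1$.
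\end{proof}

Fix any $\theta_0\in\B_\infty$. Let $Z$ be the set of zeros of $M$ outside $E$, and let $r(z)$ be the multiplicity of $z\in Z$. Choose small closed discs $D_z$ of equal radius centered at the points of $Z$, and a contour $\Gamma$ of $\ell$ curves closely surrounding the intervals of $E$. All of them are disjoint and exterior to each other. For $\theta$ near $\theta_0$ we factor
\[
Q_\theta=v_d^2\,\hat Q_\theta\prod_{z\in Z}W_z,\qquad W_z=N_z^2-S_z .
\]
Here the monic polynomials $\hat Q_\theta$ and $W_z$ collect the zeros inside $\Gamma$ and in $D_z$, respectively. The polynomial $N_z$ is monic of degree $r(z)$ and $\deg S_z<r(z)$, which determines both uniquely. All coefficients are analytic in $\theta$, and at $\theta_0$ we have $N_z=(w-z)^{r(z)}$ and $S_z=0$. We write $\|S_z\|$ for the supremum on $D_z$. For a simple zero we put $N_z=w-x_z$ and $S_z=s_z$.

Every curve and every disc encloses an even number of zeros. So $y_\theta=v_d\sqrt{\hat Q_\theta}\prod_z\sqrt{W_z}$ is analytic outside of them. On $\partial D_z$ we have $y_\theta=u_z\sqrt{W_z}$, where $u_z$ is analytic and zero-free on $D_z$. For a simple zero, $u_z(z)=y'(z)$ at $\theta_0$.

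\begin{lemma}\label{coordinates}
The map $\theta\mapsto(S_z)_{z\in Z}$ is a submersion at $\theta_0$ into the space of tuples that are symmetric under complex conjugation. Its differential is given by
\begin{equation}\label{differential}
\delta S_z\equiv4\,\delta P/u_z^2\mod (w-z)^{r(z)} .
\end{equation}
For $\theta$ near $\theta_0$ and every polynomial $f$,
\begin{align}
L_\theta(f)&=\frac1{2\pi i}\oint_\Gamma fG_\theta\,dw+\sum_{z\in Z}\Lambda_z(f),\label{decomposition}\\
\Lambda_z(f)&:=\frac1{2\pi i}\oint_{\partial D_z}fG_\theta\,dw=\frac1{2\pi i}\oint_{\partial D_z}fu_z\Big(\frac{S_z}{4N_z}+\frac{S_z^2}{16N_z^3}\Big)dw+O\big(\|S_z\|^3\sup_{D_z}|f|\big).\label{expansion}
\end{align}
If $\theta_0$ is not critical, the first term in \eqref{decomposition} equals $\int_{E_\theta}f\rho_\theta\,dx$. Here $E_\theta$ consists of $\ell$ intervals whose endpoints are the zeros of $\hat Q_\theta$, and $\rho_\theta=\sqrt{-Q_\theta}/2\pi$ on $E_\theta$.
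\end{lemma}
\begin{proof}
Differentiating $Q_\theta=u_z^2(N_z^2-S_z)$ gives \eqref{differential}. The variation $\delta P$ runs through all real polynomials of degree at most $d-2$, and $\sum r(z)\le d-1$. So the differential is onto by Hermite interpolation. Formula \eqref{decomposition} is Cauchy's theorem. For \eqref{expansion}, insert $G_\theta=\frac12V'-\frac12u_zN_z(1-S_z/N_z^2)^{1/2}$ and expand the root.

If $\theta_0$ is not critical, the zeros of $\hat Q_\theta$ are simple and real, and we can collapse $\Gamma$ onto $E_\theta$. The resulting density is nonnegative, because $y_\theta/\sqrt{\hat Q_\theta}$ is real and close to $M$ on $E_\theta$, and $M$ has no zero there.
\end{proof}

In particular, for a simple zero
\begin{equation}\label{simple}
\Lambda_z(f)=\tfrac14u_z(x_z)s_zf(x_z)+O\big(|s_z|^2\sup_{D_z}|f|\big).
\end{equation}
The next two propositions show how large $S_z$ can be on $\B_n$.

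\begin{prop}[Exclusion]\label{exclusion}
Let $\theta_0\in\B_\infty$ and $\eta>0$. There is a neighborhood $U$ of $\theta_0$ such that for all $n$, all $\theta\in\B_n\cap U$ and all $z\in Z$:
\begin{enumerate}
\item $\|S_z\|\le Ce^{-2n(g(z)-\eta)}$ if $z$ is non-real,
\item $u_z(x_z)s_z\ge-Ce^{-2n(g(z)-\eta)}$ if $z$ is a well or a barrier,
\item $|s_z|\le Ce^{-n(g(z)-\eta)}$ if $z$ is a barrier.
\end{enumerate}
\end{prop}
\begin{proof}
Fix $z$, drop the index $z$, and assume $\eta<g(z)/3$ and $S\ne0$. Multiply a Fekete polynomial of high degree by $\prod(w-z')$, where $z'$ runs through $Z\setminus\{z,\bar z\}$, and normalize. This gives a real polynomial $T$ of some degree $q$ with
\[
\sup_E|T|=\tfrac12,\qquad T(z')=0,\qquad e^{q(g(z)-\eta)}<|T(z)|<e^{qg(z)}.
\]
Choose the discs so small and $\Gamma$ so close to $E$ that the last two inequalities hold on all of $D_z$, and that $|T|\le1$ on $\Gamma$ and on the discs $D_{z'}$.

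For $j\ge0$ put $K:=e^{jq(g(z)-\eta)}$. Let $B$ be a polynomial of degree at most $r(z)$ with bounded coefficients, real if $z$ is real. Put $\nu=1$ in cases (1) and (2), and $\nu=2$ in case (3). Let $A$ be the interpolation polynomial of least degree with $AT^j\equiv KB$ modulo $N^\nu$, together with the conjugate congruence if $z$ is non-real. Then $A$ is real and $\deg A\le d$. Since $|KB/T^j|\le|B|$ on $D_z$, Hermite's integral formula shows that the coefficients of $A$ are bounded, uniformly in $j$ and $\theta$. So $p:=AT^j$ satisfies
\[
|p|\le C\ \text{ on $\Gamma$ and the }D_{z'},\qquad |p|\le CK^{1+\omega}\ \text{ on }D_z,\qquad \omega:=\frac{\eta}{g(z)-\eta}<\frac12 .
\]

We now choose $B$. In cases (1) and (2), the first term of \eqref{expansion} for $f=p^2$ equals
\[
\frac{K^2}{2\pi i}\oint\frac{B^2uS}{4N}\,dw .
\]
The pairing $(F_1,F_2)\mapsto\oint F_1F_2u/N$ on polynomials of degree less than $r(z)$ is nondegenerate, uniformly for $\theta$ near $\theta_0$. Hence there is a bounded $B_1$ with $|\oint B_1uS/N|\ge c\|S\|$. In case (1), by polarization, a unimodular multiple of $B_1+1$ or of $B_1-1$ makes the above term real and at most $-cK^2\|S\|$. In case (2) we may assume $u(x_z)s<0$, and $B=1$ achieves the same. In case (3) we take $B=N$. Then $p^2\equiv K^2N^2$ modulo $N^3$. The first term of \eqref{expansion} vanishes, and the second equals $K^2u(x_z)s^2/16\le-cK^2s^2$.

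In all cases, \eqref{decomposition} gives
\[
L_\theta(p^2)\le C_1-c_1\|S\|^\nu K^2\big(1-C_2\|S\|K^{2\omega}\big).
\]
Let $j$ be minimal with $c_1\|S\|^\nu K^2>2C_1$. Then $K^2\le C\|S\|^{-\nu}$, and therefore $\|S\|K^{2\omega}\le C\|S\|^{1-2\omega}$. For $U$ small enough the bracket is at least $1/2$, so $L_\theta(p^2)<0$. As $\theta\in\B_n$, this forces $jq+d>n$. Thus $\|S\|^\nu\le CK^{-2}\le Ce^{-2n(g(z)-\eta)}$.
\end{proof}

\begin{prop}[Inclusion]\label{inclusion}
Let $\theta_0$ be regular, $z\in Z$ and $\eta>0$. Let $\theta$ be close to $\theta_0$, with $S_z$ equal to a real constant $s$ and $S_{z'}=0$ for all $z'\ne z,\bar z$. For large $n$, we have $\theta\in\B_n$ if $|s|\le e^{-2n(g(z)+\eta)}$, and also if $z$ is a barrier and $-e^{-n(g(z)+\eta)}\le s\le0$.
\end{prop}
\begin{proof}
Shorten the intervals of $E$ slightly to obtain a set $E'$. Its Green function is then small on $E$, so by the maximum principle it is at most $g+\eta/8$ everywhere. For $\theta$ near $\theta_0$ we have $\rho_\theta\ge c$ on $E'$. On an interval $I$, expansion in Legendre polynomials gives $\sup_Ip^2\le(n+1)^2|I|^{-1}\int_Ip^2$ for $\deg p\le n$. The Bernstein--Walsh inequality for $E'$ now yields
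\begin{equation}\label{BM}
|p(w)|^2\le Ce^{2n(g(w)+\eta/4)}\int p^2\rho_\theta\,dx,\qquad w\in\C,
\end{equation}
where $g=0$ on $E$. Choose $D_z$ so small that $g\le g(z)+\eta/4$ on it. In the first case, \eqref{expansion} and \eqref{BM} give $|\Lambda_z(p^2)|\le Ce^{-n\eta}\int p^2\rho_\theta$. In the second case, the main term of \eqref{simple} is nonnegative for $f=p^2$, and the remainder obeys the same bound. Since $\Lambda_{z'}=0$, the claim follows from Lemma \ref{coordinates}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
Let $\delta(\theta)$ be the maximum of the numbers $\|S_z\|$ for all zeros that are not wells and $\max(-s_z,0)$ for the wells. At a well with $s_z>0$, the functional $\Lambda_z$ is integration against the positive density $u_z(x)\sqrt{s_z-(x-x_z)^2}/2\pi$ on $[x_z-\sqrt{s_z},x_z+\sqrt{s_z}]$. So $\delta(\theta)=0$ implies $\theta\in\B_\infty$. Near $\theta_0$ the converse holds by Proposition \ref{exclusion}. As the $S_z$ are part of a coordinate system,
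\[
c\,\delta(\theta)\le\dist(\theta,\B_\infty)\le C\delta(\theta)\qquad\text{near }\theta_0 .
\]
The upper bound now follows from Proposition \ref{exclusion}, applied with $\eta/4$. For the lower bound, take $z$ with $\gamma_z=\gamma(\theta_0)$. By Lemma \ref{coordinates} there are $\theta_n\to\theta_0$ as in Proposition \ref{inclusion} with $s=-e^{-(\gamma_z+\eta/2)n}$. For large $n$ they lie in $\B_n\cap U$, and $\delta(\theta_n)=|s|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{global}]
The lower bound follows from $e_n\ge e_n(U)$. For the upper bound, cover $\B_\infty$ by finitely many open neighborhoods from Theorem \ref{rate}. By compactness they cover $\B_n$ for large $n$. Choosing $\eta=\gamma(\theta)/2$ at each point $\theta$ shows that the limit is negative.
\end{proof}

\begin{example}[Continuation of Example \ref{metastable}]\label{metastable2}
There are two parameters and two barriers. So $(s_z,s_{-z})$ is a chart and $\theta_0$ is isolated. The derivation of \eqref{linear} applies and gives
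\[
m_2(\theta)-m_2(\theta_0)=z\sqrt R(z)\,(\e_z+\e_{-z})+O(|\e|^2),\qquad \e_{\pm z}:=\Lambda_{\pm z}(1),
\]
with $z\sqrt R(z)>0$. By \eqref{simple} and Proposition \ref{exclusion}, we have $-\kappa^{n+o(n)}\le\e_{\pm z}\le\kappa^{n/2+o(n)}$ on $\B_n$ near $\theta_0$. Both orders are attained by Proposition \ref{inclusion}.
\end{example}

\section{Proofs of the power laws}\label{sec_power}
The upper bounds rest on one observation: for $\theta\in\B_n$, the polynomial $Q_\theta$ is almost the square of an analytic function in the upper half-plane.

\begin{lemma}\label{approx}
Let $\theta\in\B_n$, $n\geq1$. There is a probability measure $\mu$ on $\R$ with $\int f\,d\mu=L_\theta(f)$ for $\deg f<2n$. Put $G_\mu(w):=\int(w-x)^{-1}d\mu(x)$. Suppose that $L_\theta$ is also represented by a complex measure $\sigma$ with compact support $\Sigma$. Then for every real polynomial $T$ of degree less than $n$, and every $w$ with $\Im w>0$ in the unbounded component of $\C\setminus\Sigma$,
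\[
|G_\mu(w)-G_\theta(w)|\le\Big(\frac1{\Im w}+\frac1{\dist(w,\Sigma)}\Big)\frac{1}{|T(w)|^2}\int|T|^2\,d|\sigma| .
\]
\end{lemma}
\begin{proof}
After adding a small multiple of the Gaussian moments, the Hankel matrix is positive definite, so the moments up to order $2n$ have a representing measure. A weak limit of these measures retains the moments of order less than $2n$. This gives $\mu$.

The function $(T(w)^2-T(x)^2)/(w-x)$ is a polynomial in $x$ of degree less than $2n$, so it has the same integral under $\mu$ and $\sigma$. Hence
\[
T(w)^2\big(G_\mu(w)-G_\theta(w)\big)=\int\frac{T(x)^2}{w-x}\,d(\mu-\sigma)(x).
\]
It remains to note that $\int T^2d\mu=\int T^2d\sigma$.
\end{proof}

We write $y_\mu:=V'-2G_\mu$. This function is analytic for $\Im w>0$, and $\Im y_\mu\ge\Im V'$ there.

\begin{proof}[Proof of Theorem \ref{power}\,(1)]
Fix $b\ge1$ such that for all $\theta\in\B_d$ the zeros of $Q_\theta$ lie in $|w|\le b/2$. Let $n$ be large, $\theta\in\B_n$ and $\eta:=n^{-1/2}$.

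Apply Lemma \ref{approx} with $T=x^{n-1}$ and $d\sigma=G_\theta\,dx/2\pi i$ on $|x|=b$. On the disc $|w-3ib|\le b$ this gives $y_\mu-y_\theta=O(4^{-n})$, and so $\Psi:=y_\mu^2-Q_\theta=O(4^{-n})$. On the half-plane $\Im w>\eta/2$ we have $|\Psi(w)|\le C\eta^{-2}|w+i|^{2d}$. Map this half-plane onto the unit disc so that $3ib$ goes to $0$. The set $\Omega:=\{\Im w\ge\eta,\ |w|\le3b\}$ is sent into the disc of radius $1-c\eta$. The three circles theorem, applied to $\Psi/(w+i)^{2d}$, yields
\begin{equation}\label{psi}
|\Psi|\le Ce^{-c\sqrt n}\qquad\text{on }\Omega .
\end{equation}

Consider the union of the closed discs of radius $\eta$ around the zeros of $Q_\theta$. On its boundary $|Q_\theta|\ge v_d^2\eta^{2d}$. By \eqref{psi} and Rouch\'e's theorem, a component contained in $\{\Im w\ge\eta\}$ contains as many zeros of $Q_\theta$ as of $y_\mu^2$, which is an even number. In each such component we move all zeros to one of them, and we treat the conjugate components symmetrically. All remaining zeros are replaced by their real parts. Every zero has moved by $O(\eta)$, so
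\[
Q_\theta=\tilde M^2\prod_{i=1}^{2l}(w-x_i)+O(\eta)
\]
coefficientwise. Here $0\le l\le d$, the $x_i$ lie in $[-b,b]$, and $\tilde M$ is a real polynomial of degree $d-l$ with leading coefficient $v_d$ and zeros in $|w|\le b$. Put $\tilde y:=\tilde M\prod_i(w-x_i)^{1/2}$ on the closed upper half-plane, with principal roots.

Let $\eta':=\eta^{1/(2d+1)}$. There is $h\in[\eta',(4d+2)\eta']$ such that the line $\Im w=h$ has distance at least $\eta'$ from all zeros of $\tilde y$. On the part of this line in $\Omega$, and on the circular part of $\partial\Omega$, we have $|\tilde y|^2\ge c\eta'^{2d}$ and $|y_\mu^2-\tilde y^2|\le C\eta$. So $y_\mu/\tilde y=\pm1+O(\eta')$ on this connected set. The sign is $+$, as it is at $3ib$. Therefore $\Im\tilde y\ge-C\eta'$ on the horizontal segment. Since $\tilde y$ is uniformly H\"older continuous of order $1/2$ on bounded sets, we conclude that
\[
F(\theta,\tilde M,x):=\Big\|Q_\theta-\tilde M^2\prod_i(w-x_i)\Big\|+\max_{t\in[-b,b]}\max\big(-\Im\tilde y(t),0\big)\le C\sqrt{\eta'} ,
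\]
where $\|\cdot\|$ is the Euclidean norm of the coefficients.

For each $l$, the function $F$ is continuous and semialgebraic on the compact semialgebraic set of all such triples with $\theta\in\B_d$. If $F=0$, then $G_\theta=(V'-\tilde y)/2$ is analytic in the upper half-plane, vanishes at infinity and has $\Im G_\theta\le0$ on $\R$. It is then the Stieltjes transform of a positive measure, and $\theta\in\B_\infty$. By Lemma \ref{basic}, every point of $\B_\infty$ arises in this way. So $\dist(\theta,\B_\infty)$ is a continuous semialgebraic function that vanishes wherever $F$ does. By the {\L}ojasiewicz inequality \citep[Corollary 2.6.7]{BCR}, it is bounded by a constant times a positive power of $F$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{power}\,(2)]
Let $x_0\in E$ be a zero of $M$. If $x_0$ is interior to $E$, its order is even because $\rho\ge0$. In either case $Q_{\theta_0}$ vanishes at $x_0$ to some order $k\ge3$.

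The polynomial $M_Z:=\prod_{z\in Z}(w-z)^{r(z)}$ has degree at most $d-2$ and lies in the kernel of \eqref{differential}. So there is a curve $\theta(t)$ through $\theta_0$ on which all $S_z$ vanish and $P_{\theta(t)}=P_{\theta_0}+tM_Z+O(t^2)$. If $t>0$ and $|\theta-\theta(t)|\le\delta t$, then locally uniformly in $\zeta$
\[
t^{-1}Q_\theta(x_0+t^{1/k}\zeta)=a\zeta^k-4M_Z(x_0)+O(\delta+t^{1/k}),
\]
with real $a\ne0$ and $M_Z(x_0)\ne0$. For small $\delta$ and $t$ this function has a simple non-real zero, so $\theta\notin\B_\infty$. Thus $\dist(\theta(t),\B_\infty)\ge\delta t$. It remains to prove that $\theta(t)\in\B_n$ for $t\le cn^{-2k_0}$.

Let $\Gamma_n:=\{g=1/n\}$. Since $g(w)\le C\dist(w,E)^{1/2}$, we have $|\hat Q_{\theta_0}|\ge cn^{-2k_0}$ on $\Gamma_n$. For $t\le cn^{-2k_0}$ it follows that $|\hat Q_{\theta(t)}/\hat Q_{\theta_0}-1|\le1/2$ on $\Gamma_n$, and by the maximum principle also outside $\Gamma_n$. Hence $y_{\theta(t)}$ is analytic outside $\Gamma_n$, and $|y_{\theta(t)}-y|\le Ctn^{2k_0}|y|$ on $\Gamma_n$. Consequently
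\begin{equation}\label{perturb}
|L_{\theta(t)}(p^2)-L_{\theta_0}(p^2)|\le Ctn^{2k_0}\oint_{\Gamma_n}|p|^2|y|\,|dw| .
\end{equation}

For $\deg p\le n$, the function $|p^2MR|e^{-(2n+d+\ell)g}$ is subharmonic and bounded on $\C\setminus E$. Its mean with respect to the equilibrium measure of $\Gamma_n$ is therefore at most its mean with respect to the equilibrium measure of $E$. These measures have densities $|\Pi|/(2\pi|R|^{1/2})$ and $|\Pi|/(\pi|R|^{1/2})$ with respect to arc length, where $\Pi$ is a monic polynomial of degree $\ell-1$ with one zero in each open gap of $E$ \citep[Section 14]{Widom}. As $|\Pi|$ is bounded above and below near $E$, the integral in \eqref{perturb} is at most $C\int p^2\rho=CL_{\theta_0}(p^2)$. This gives $\theta(t)\in\B_n$ if $tn^{2k_0}$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gravity}]
The simple zeros of $M$ on $E$ are endpoints, so $k_0=3$ and the lower bound follows from Theorem \ref{power}. Let $\theta\in\B_n\cap U$ and $\tau:=|\theta-\theta_0|$. We show that $\tau\le Cn^{-6}$, which also proves that $\theta_0$ is isolated. We may assume that $\tau n^6$ is large.

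By Proposition \ref{exclusion}, all $S_z$ are exponentially small in $n$. By \eqref{differential}, the jets of $\delta P:=P_\theta-P_{\theta_0}$ at the points of $Z$ are then $O(\tau^2+e^{-cn})$. Since $\deg\delta P<\deg M$, the polynomial $\delta P$ is determined by its jets at all zeros of $M$. Hence $|\delta P(x_0)|\ge c\tau$ at some zero $x_0\in E$ of $M$. After an affine change of variable, $E=[-1,1]$ and $x_0=1$.

The zeros of $\hat Q_\theta$ lie within $C\tau^{1/3}$ of $\pm1$. So they are enclosed by the ellipse $\Gamma=\{g=h\}$, where $h:=C_1\tau^{1/6}$ with a large constant $C_1$. Locally uniformly in $\zeta$,
\begin{equation}\label{cubic}
\tilde Q(\zeta):=h^{-6}Q_\theta(1+h^2\zeta)=a\zeta^3-\beta+O(h^2),
\end{equation}
with real $a\ne0$ and real $\beta$ satisfying $c\le|\beta|\le C$.

We represent $L_\theta$ by the measure $\sigma$ that equals $-y_\theta\,dx/4\pi i$ on $\Gamma$ and $-(y_\theta-u_zN_z)\,dx/4\pi i$ on $\partial D_z$. Let $\deg T\le n/2$ and $|T|\le1$ on $E$. For small discs, Proposition \ref{exclusion} and the Bernstein--Walsh inequality show that the circles contribute $O(e^{-cn})=O(h^5)$ to $\int|T|^2d|\sigma|$. On $\Gamma$ write $x=\cos\varphi$ with $\varphi=\alpha+ih$ and $|\alpha|\le\pi$. There $|Q_\theta(x)|\le C|x-1|^3$, so $d|\sigma|\le C|\varphi|^4d\alpha$. The polynomial
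\[
F_k(\cos\varphi):=\Big(\frac{\sin(k\varphi/2)}{k\sin(\varphi/2)}\Big)^4,\qquad 1\le k\le1/h,
\]
has degree $2k-2$. It satisfies $|F_k|\le C(1+k|\varphi|)^{-4}$ on $\Gamma$, and $|F_k(w)|\ge1/2$ for $|w-1|\le ck^{-2}$. Therefore
\begin{equation}\label{fejer}
\int|F_k|^2\,d|\sigma|\le Ck^{-5}.
\end{equation}

Let $\mu$ be as in Lemma \ref{approx} and put $Y(\zeta):=h^{-3}y_\mu(1+h^2\zeta)$. From \eqref{fejer} we get $\mu([1-r,1+r])\le Cr^{5/2}$ for all $r\ge h^2$. Summing over dyadic scales, we obtain on compact subsets of the upper half-plane
\begin{equation}\label{second}
|Y''(\zeta)|\le Ch\Big(1+\int\frac{d\mu(x)}{(h^2+|x-1|)^3}\Big)\le C .
\end{equation}

For $\zeta$ in the disc $D':=\{|\zeta-10i|\le1\}$ and $w=1+h^2\zeta$, we have $g(w)\ge2h$ and $\dist(w,\Gamma)\ge ch^2$. We apply Lemma \ref{approx} with $T=T_mF_k$. Here $T_m$ is the Chebyshev polynomial of degree $m=\lfloor n/4\rfloor$, and $k=\lfloor c/h\rfloor$ is chosen such that $|F_k(w)|\ge1/2$ for these $w$. Then $\int|T|^2d|\sigma|\le Ch^5e^{2mh}$ and $|T(w)|\ge ce^{2mh}$, so $|y_\mu(w)-y_\theta(w)|\le Ch^3e^{-2mh}$. Thus $Y$ is bounded on $D'$, and $Y^2-\tilde Q=O(e^{-2mh})$ there.

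By \eqref{second}, $Y$ is bounded on every compact subset of the upper half-plane. The two constants theorem now gives $Y^2-\tilde Q=O(e^{-cmh})$ on each such set. By \eqref{cubic}, there is a circle in a fixed compact subset of the upper half-plane on which $|\tilde Q|\ge c$ and inside which $\tilde Q$ has exactly one simple zero. If $mh$ were large, Rouch\'e's theorem would give a simple zero of $Y^2$, which is impossible. Hence $h\le C/n$.
\end{proof}

\section{Proofs of the results in the convex case}\label{sec_convex_proof}
\begin{proof}[Proof of Theorem \ref{convex_rate}]
The moments of the equilibrium measure give a point of $\B_\infty$. Conversely, let $\theta\in\B_\infty$, with density $\rho$ and support $E$. On $\R\setminus E$ we have
\[
y_\theta'(x)=V''(x)+2\int\frac{\rho(t)\,dt}{(x-t)^2}>0,
\]
and $y_\theta$ vanishes at the endpoints of $E$. So $E$ has no gaps, and $y_\theta$ is negative to its left and positive to its right. The effective potential is therefore constant on $E$ and larger elsewhere. This characterizes the equilibrium measure \citep[Theorem I.3.3]{SaffTotik}, so $\theta=\theta_0$.

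The polynomial $M$ is the polynomial part of $V'/\sqrt R$, and $1/\sqrt R$ is the Stieltjes transform of the arcsine law $\omega$ of $E$. Hence
\[
M(x)=\int\frac{V'(x)-V'(t)}{x-t}\,d\omega(t)>0,\qquad x\in\R .
\]
Thus $\theta_0$ is regular and has neither wells nor barriers. As $e_n\le\diam\B_n\le2e_n$, the claim follows from Corollary \ref{global}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shape}]
By \eqref{simple}, $\e_j=\frac14u_{z_j}(x_{z_j})s_{z_j}+O(|s_{z_j}|^2)$. So $\e$ is a chart by Lemma \ref{coordinates}. Fix $0<\eta<\gamma/6$, and let $\Theta_n$ be the set of $\theta$ in this chart with $|\e_j|\le e^{-2n(g(z_j)-\eta)}$ for all $j$. For large $n$ it contains $\B_n$, by Theorem \ref{convex_rate} and Proposition \ref{exclusion}. On $\Theta_n$ we have $|\theta-\theta_0|\le Ce^{-n(\gamma-2\eta)}$. Moreover $\int|\rho_\theta-\rho|\le C|\theta-\theta_0|^{1/2}$, and by \eqref{simple}
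\[
|\Lambda_{z_j}(f)-\e_jf(z_j)|\le C|\e_j|\,|\theta-\theta_0|\sup_{D_{z_j}}|f| .
\]
Combining this with \eqref{BM} for small discs, we obtain
\begin{equation}\label{quadratic}
L_\theta(p^2)=(1+o(1))\int p^2\rho\,dx+\sum_j\e_jp(z_j)^2,
\end{equation}
uniformly in $\theta\in\Theta_n$ and in real $p$ with $\deg p\le n$.

Write $p=\sum_{k=1}^{n+1}c_kp_{n+1-k}$ and $\xi_j:=\Delta(z_j)^2\Phi(z_j)^{2n+2}\e_j$. Then $\int p^2\rho=\|c\|^2$ and $\e_jp(z_j)^2=\xi_j(\sum_kc_k\phi^{(n)}_{j,k})^2$, where
\[
\phi^{(n)}_{j,k}:=\frac{p_{n+1-k}(z_j)}{\Delta(z_j)\Phi(z_j)^{n+1}}\quad\text{for }k\le n+1,\qquad \phi^{(n)}_{j,k}:=0\quad\text{otherwise}.
\]
By Szeg\H o's theorem and dominated convergence, $(\phi^{(n)}_{j,k})_k\to(\Phi(z_j)^{-k})_k$ in $\ell^2$. Hence the positively homogeneous functions
\[
J_n(\xi):=\sup_{\|c\|\le1}\Big(-\sum_j\xi_j\Big(\sum_kc_k\phi^{(n)}_{j,k}\Big)^2\Big)
\]
converge uniformly on the unit sphere of $\Xi$ to a finite convex function $J$, and $\K=\{J\le1\}$.

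The points $\Phi(z_j)$ are distinct and non-real. So the values $\sum_kc_k\Phi(z_j)^{-k}$ can be prescribed arbitrarily, subject to conjugation symmetry. This shows that $J(\xi)>0$ for $\xi\ne0$. Thus $\K$ is a convex body with $0$ in its interior, and $J_n=(1+o(1))J$ uniformly. By \eqref{quadratic}, a point of $\Theta_n$ lies in $\B_n$ if $J(\xi)\le1-\delta_n$, and does not if $J(\xi)>1+\delta_n$, for suitable $\delta_n\to0$. For large $n$, every $\xi\in\K$ comes from a point of $\Theta_n$, and the theorem follows.
\end{proof}

\end{document}
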